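\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ou}{\mathbb O}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Co}{C_{\mathrm{opt}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Best constant and symmetry breaking in the quantitative inequality for a Schr\"odinger operator in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda(V)$ be the first Dirichlet eigenvalue of $-\Delta-V$ in a ball of $\R^n$, where $0\leq V\leq 1$ has a prescribed integral, and let $V^*$ be the minimizer. For $n=2$, Mazari proved that $\lambda(V)-\lambda(V^*)\geq C\|V-V^*\|_{L^1}^2$ with a non-explicit $C>0$. We determine the best constant up to an absolute factor, for every dimension, radius and mass. We also settle his conjecture that the best potential at a given small distance from $V^*$ consists of a ball and a concentric annulus: it is true if an explicit number $\beta$ is at most $1$, and symmetry is broken otherwise. For small balls, and for $n=1$ when $\beta\leq1$, we identify the best potential at every distance. Finally, we extend the quadratic inequality to the case where the domain varies together with the potential.
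\end{abstract}

\section{Introduction}
\subsection{Structure of the paper}
This introduction sets up the problem, states three theorems and compares them with the literature. They are proved in Sections \ref{S1}, \ref{S2} and \ref{S3}. Section \ref{S4} describes what remains open, and the Appendix recalls two classical comparison results.

\subsection{Mathematical setting}
Let $n\geq1$ and $0<r^*<R$. We write $\B_r$ for the centered open ball of radius $r$ in $\R^n$, and
$$\B=\B_R,\quad \B^*=\B_{r^*},\quad \Sp^*=\partial\B^*,\quad \Ou=\B\setminus\overline{\B^*},\quad m=|\B^*|,\quad V^*=\chi_{\B^*}.$$
For $V$ in $\M:=\{0\leq V\leq1,\ \int_\B V=m\}$, let
$$\lambda(V):=\min\Big\{\int_\B|\nabla u|^2-\int_\B Vu^2:\ u\in H^1_0(\B),\ \int_\B u^2=1\Big\},$$
and let $u_V$ be the positive minimizer. By Schwarz rearrangement, $V^*$ minimizes $\lambda$ in $\M$. We set $\lambda_*=\lambda(V^*)$ and study
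$$\Co:=\inf_{V\in\M\setminus\{V^*\}}\frac{\lambda(V)-\lambda_*}{\|V-V^*\|_{L^1}^2}.$$
The main theorem of \cite{M} says that $\Co>0$ when $n=2$. More precise information is contained in the problems
\begin{equation}\label{Pd}
\min_{V\in\M_\delta}\lambda(V),\qquad \M_\delta:=\{V\in\M:\ \|V-V^*\|_{L^1}=\delta\},
\end{equation}
where $0<\delta<\overline\delta:=2\min(m,|\Ou|)$. A natural candidate is the characteristic function of
$$\mathbb A_\delta:=\B_{r_1}\cup(\B_{r_2}\setminus\B^*),\qquad |\B_{r_1}|=m-\delta/2,\quad |\B_{r_2}|=m+\delta/2 .$$
It is conjectured in \cite[Remark 3]{M} that $\chi_{\mathbb A_\delta}$ solves \eqref{Pd}, at least for small $\delta$.

\subsection{Main results}
\subsubsection{Notations}
Radial functions are identified with functions of $r=|x|$, and $\omega=x/|x|$. The eigenfunction $u_*:=u_{V^*}$ is radial and can be written with Bessel functions. We define
$$\mu=u_*(r^*),\qquad \sigma=-u_*'(r^*),\qquad P=|\Sp^*|=nm/r^*,$$
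\begin{equation}\label{beta}
\beta:=\mu\sigma\int_{r^*}^R\Big(\frac{r^*}{r}\Big)^{n-1}\frac{dr}{u_*'(r)^2},\qquad K:=\frac{\mu\sigma}{(1+\beta)P}.
\end{equation}

\subsubsection{The best constant}
\begin{theorem}\label{T1}
For all $n\geq1$ and $0<r^*<R$,
$$\frac{K}{100}\leq \Co\leq\frac\pi2K.$$
Moreover, there exists $C=C(n,R,r^*)$ such that, for every $V\in\M$,
\begin{equation}\label{two}
\frac1C\big(\lambda(V)-\lambda_*\big)\leq\int_\B|V-V^*|\operatorname{dist}(x,\Sp^*)\,dx\leq C\big(\lambda(V)-\lambda_*\big).
\end{equation}
\end{theorem}
Thus $K$ gives the exact order of $\Co$ in every regime of the parameters, including $n\to\infty$. Estimate \eqref{two} identifies the distance that the deficit measures.

\subsubsection{The optimal potentials at a given distance}
\begin{theorem}\label{T2}
Let $n\geq1$ and $0<r^*<R$.
\begin{enumerate}
\item[(i)] If $\beta\leq1$, then for all small $\delta>0$ the unique solution of \eqref{Pd} is $\chi_{\mathbb A_\delta}$, and $\lambda(\chi_{\mathbb A_\delta})=\lambda_*+\frac{\mu\sigma}{2P}\delta^2+o(\delta^2)$.
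\item[(ii)] If $\beta>1$, then for all small $\delta>0$ no solution of \eqref{Pd} is radial.
\item[(iii)] If $R^2\leq2/3$, or if $n=1$ and $\beta\leq1$, then $\chi_{\mathbb A_\delta}$ is the unique solution of \eqref{Pd} for every $\delta\in(0,\overline\delta)$. In particular
$$\Co=\inf_{0<\delta<\overline\delta}\delta^{-2}\big(\lambda(\chi_{\mathbb A_\delta})-\lambda_*\big).$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
Both cases occur in every dimension. We shall see that $\beta\leq1/2$ if $R^2\leq2/3$. If $\lambda_*\leq0$, then $r^{n-1}|u_*'|$ is non-increasing on $[r^*,R]$, so that
$$\beta\geq\int_{r^*}^R|u_*'|\int_{r^*}^R\frac1{|u_*'|}\geq(R-r^*)^2.$$
Now $\lambda_*<0$ as soon as the first eigenvalue of the Dirichlet Laplacian in $\B^*$ is at most $1$. For instance, the conjecture fails for $n=2$, $r^*=5/2$, $R=4$. When $n=1$, $(u_*/u_*')'=u_*'(R)^2/(u_*')^2$ on $(r^*,R)$, whence $\beta=\mu^2/u_*'(R)^2$.
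\end{remark}

\subsubsection{Varying the domain}
For an open set $\Omega$, let $\lambda(\Omega,V)$ be the first Dirichlet eigenvalue of $-\Delta-V$ in $\Omega$. All functions are extended by zero.
\begin{theorem}\label{T3}
Let $n\geq2$. There exists $c=c(n,R,r^*)>0$ such that, for every open set $\Omega\subset\R^n$ with $|\Omega|=|\B|$ and every $V$ with $0\leq V\leq\chi_\Omega$ and $\int V=m$,
$$\lambda(\Omega,V)-\lambda_*\geq c\inf_{x_0\in\R^n}\Big(|\Omega\triangle(x_0+\B)|^2+\|V-V^*(\cdot-x_0)\|_{L^1}^2\Big).$$
\end{theorem}

\subsubsection{A remark on the proofs}
We use neither shape derivatives nor a selection principle. For Theorem \ref{T1}, we test the equation on $u_V$, and Talenti's inequality for its rearrangement, against one well-chosen radial function. For Theorem \ref{T2}, we show that a non-radial solution must balance the repulsion of $\partial\B$ with a force carried by $\Sp^*$. When $\beta\leq1$ and $\delta$ is small, the repulsion is too strong.

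\subsection{Bibliographical references}
\paragraph{Quantitative estimates for optimal potentials.}
The proof in \cite{M} combines a shape Hessian with a compactness argument; it is written for $n=2$, and a remark indicates the case $n=3$. Mazari and Ruiz-Balet \cite{MRB} treat general domains in any dimension, assuming that the optimal sets are smooth and that their shape Hessians are coercive. Chambolle, Mazari-Fouquer and Privat \cite{CMP} obtain local stability for large masses. None of these works gives the size of the constant or solves \eqref{Pd}. The function $\psi$ below, and the combination $u_*'+\psi$, come from the analysis of the Hessian in \cite{M}. Symmetry breaking for the unconstrained problem in annuli was found in \cite{CGIKO}.

\paragraph{Talenti and Faber--Krahn inequalities.}
Acampora and Lamboley \cite{AL} prove the quadratic stability of the $L^p$ Talenti inequality for characteristic functions in the ball. For $p=1$ they obtain an explicit constant, and the optimality of $\mathbb A_\delta$, by testing against the torsion function. Our use of a radial test function extends this idea. The sharp stability of Talenti's inequality with a varying domain is the subject of \cite{ALM}. Theorem \ref{T3} is a spectral counterpart, and quantifies the Faber--Krahn inequality for composite membranes \cite{CV}. Its proof relies on the sharp Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDPV}; see \cite{GMR} for an effective version.

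\section{Proof of Theorem \ref{T1}}\label{S1}
\subsection{Background and structure of the proof}
Let $\lambda_1$ be the first eigenvalue of the Dirichlet Laplacian in $\B$. Then $\lambda_1-1<\lambda_*<\lambda_1$. We set $k=\sqrt{\lambda_*+1}$ and $\Phi=-u_*'$. The flux
$$F(r):=|\partial\B_r|\Phi(r)=\int_{\B_r}(\lambda_*+V^*)u_*$$
increases on $[0,r^*]$, is monotone on $[r^*,R]$, and is positive at $R$ by Hopf's lemma. Hence $\Phi(r)/r$ lies between two positive constants. The form
$$Q(f,\varphi):=\int_\B\nabla f\cdot\nabla\varphi-(\lambda_*+V^*)f\varphi,\qquad Q(f):=Q(f,f),$$
is non-negative on $H^1_0(\B)$, has kernel $\R u_*$, and is coercive on $u_*^\perp$. By $W^{2,p}$ estimates, $V\mapsto(\lambda(V),u_V)$ is continuous from the weak-$*$ topology to $\R\times C^1(\overline\B)$. We denote by $\langle g\rangle$ the mean of $g$ on the unit sphere, and we sometimes use the volume variable $s=|\B_r|$.

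Step 1 builds the test function. Step 2 bounds the deficit from below, up to a factor which is controlled in Step 3. The lower and upper bounds on $\Co$ are Steps 4 and 5.

\subsection{Step 1: a radial test function}
Let $L=-\partial_r^2-\frac{n-1}r\partial_r+\frac{n-1}{r^2}-\lambda_*-V^*$, so that $(-\Delta-\lambda_*-V^*)(g(r)\omega_1)=(Lg)\omega_1$. Differentiating the equation on $u_*$ gives $L\Phi=\mu\boldsymbol\delta_{r^*}$, where $\boldsymbol\delta_{r^*}$ is the Dirac mass. Define
$$\theta=\frac\beta{1+\beta},\qquad d(r)=\int_{\max(r,r^*)}^R\frac{d\rho}{\rho^{n-1}\Phi^2}\bigg/\int_{r^*}^R\frac{d\rho}{\rho^{n-1}\Phi^2},\qquad\psi=\theta d\,\Phi .$$
Since $L(d\Phi)=d\,L\Phi-(r^{n-1}\Phi)^{-1}(r^{n-1}\Phi^2d')'=(\mu+\mu/\beta)\boldsymbol\delta_{r^*}$, we have
\begin{equation}\label{psi}
L\psi=\mu\boldsymbol\delta_{r^*},\qquad\psi(0)=\psi(R)=0,\qquad\psi(r^*)=\theta\sigma .
\end{equation}
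Our test function is
$$w(r):=\int_r^R(\Phi-\psi),\qquad w_*:=w(r^*).$$
It satisfies $0<-w'\leq\Phi$ on $(0,R]$, hence $0\leq w\leq u_*$. In $\B^*$, $w-(1-\theta)u_*$ is constant.

\begin{lemma}\label{Lw}
There is a constant $\kappa>0$ such that
\begin{equation}\label{w}
-\Delta w=\lambda_*w+V^*(w-w_*)+\kappa,\qquad \kappa\int_\B u_*=w_*\int_{\B^*}u_*\leq\lambda_1-\lambda_* .
\end{equation}
Moreover $-\Delta w>0$ in $\B$.
\end{lemma}
\begin{proof}
The identity $Lw'=0$ reads $(-\Delta w)'=(\lambda_*+V^*)w'$, which integrates to the equation. Testing it against $u_*$ gives the value of $\kappa$. In $\B^*$ we have $-\Delta w=(1-\theta)k^2u_*>0$. On $[r^*,R]$ the function $-\Delta w=\lambda_*w+\kappa$ is monotone, and positive at both ends.

Let $\phi>0$ be the first eigenfunction of the Dirichlet Laplacian in $\B$. Testing against $\phi$ yields $\kappa\int\phi\leq(\lambda_1-\lambda_*)\int w\phi$. The Wronskian $r^{n-1}(u_*'\phi-u_*\phi')$ vanishes at $0$ and $R$. Its derivative $r^{n-1}(\lambda_1-\lambda_*-V^*)u_*\phi$ is first negative, then positive. So $u_*/\phi$ is decreasing, as is $w$. Chebyshev's inequality for the measure $\phi\,dx$ gives
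$$\int w\phi\int u_*\leq\int wu_*\int\phi\leq\int\phi ,$$
and therefore $\kappa\int u_*\leq\lambda_1-\lambda_*$.
\end{proof}

\subsection{Step 2: the main estimate}
For later use, we begin with $\Omega$ and $V$ as in Theorem \ref{T3}, in any dimension. Let $\lambda=\lambda(\Omega,V)$, let $u\geq0$ be a normalized eigenfunction, and let $u^\sharp\in H^1_0(\B)$ be its Schwarz rearrangement. We set
$$D=\lambda-\lambda_*,\qquad t=u^\sharp(r^*).$$
The P\'olya--Szeg\H o and Hardy--Littlewood inequalities give
\begin{equation}\label{PS}
0\leq Q(u^\sharp)\leq D.
\end{equation}
Talenti's differential inequality (Lemma \ref{LT} in the Appendix) states that
$$E(r):=G(r)+|\partial\B_r|(u^\sharp)'(r)\geq0\ \text{ a.e., where }\ G(r):=\int_{\B_r}(\lambda+V^*)u^\sharp .$$
For a radial $\varphi\in W^{2,\infty}(\B)$ vanishing on $\partial\B$, we integrate by parts to get
$$I(\varphi):=\int_\B u^\sharp\big(\Delta\varphi+(\lambda+V^*)\varphi\big)=-\int_0^RE\varphi'\,dr .$$
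Since $I(u_*)=D\int u^\sharp u_*\leq D$, we obtain, for any $M\geq0$,
\begin{equation}\label{I}
-\varphi'\leq M\Phi\quad\Longrightarrow\quad I(\varphi)\leq MD .
\end{equation}

From now on, and until Section \ref{S3}, $\Omega=\B$.
\begin{proposition}\label{P1}
For every $V\in\M$,
$$D\geq t\int_\Ou V(w_*-w)+\int_{\B^*}u(1-V)(w-w_*).$$
\end{proposition}
\begin{proof}
By \eqref{w}, $I(w)=D\int u^\sharp w+w_*\int V^*u^\sharp-\kappa\int u$. Testing the equation on $u$ against $w$ gives
$$\kappa\int u=D\int uw+w_*\int Vu-\int(V^*-V)u(w-w_*).$$
We have $\int u^\sharp w\geq\int uw$ by Hardy--Littlewood, and $I(w)\leq D$ by \eqref{I}. Hence
$$D\geq w_*\Big(\int V^*u^\sharp-\int Vu\Big)+\int(V^*-V)u(w-w_*).$$
The difference in parentheses equals $\int(u-t)_+-\int V(u-t)$, which is at least $\int V(t-u)_+$. It remains to note that, in $\Ou$, $w_*(t-u)_++u(w_*-w)\geq t(w_*-w)$.
\end{proof}

This already proves \eqref{two}. By compactness, $u_V\geq c>0$ in $\overline{\B^*}$ uniformly in $V$, so that $t\geq c$. Also $|w-w_*|\geq c\operatorname{dist}(\cdot,\Sp^*)$. This gives the second inequality in \eqref{two}. The first follows from the Rayleigh quotient of $u_*$, which gives $D\leq\int(V^*-V)(u_*^2-\mu^2)$.

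\subsection{Step 3: a uniform control of $t$}
Let $\ell$ be the first eigenvalue of the Dirichlet Laplacian in $\B^*$, and set
$$X:=\mu\int_\Ou V(w_*-w),\qquad\Gamma:=\min(\ell-k^2,\lambda_1-\lambda_*)>0 .$$
\begin{lemma}\label{LX}
We have $t\geq\mu\big(1-\sqrt{D/\Gamma}\big)$ and $X\leq5\Gamma$.
\end{lemma}
\begin{proof}
The function $f=u^\sharp-(t/\mu)u_*$ vanishes on $\Sp^*$, and $\|f\|_{L^2}\geq1-t/\mu$. Splitting $Q(f)$ between $\B^*$ and $\Ou$, we get $\Gamma\|f\|_{L^2}^2\leq Q(f)=Q(u^\sharp)\leq D$. This is the first claim.

By \eqref{w}, $X\leq\mu w_*m\leq w_*\int_{\B^*}u_*\leq\lambda_1-\lambda_*$. To compare $X$ with $\ell-k^2$, we first show that
\begin{equation}\label{X1}
X\leq\frac{\mu P\sigma}{\max(k^2,1/2)} .
\end{equation}
Since $w_*\leq\mu$, we always have $X\leq\mu\int_{\B^*}u_*=\mu P\sigma/k^2$. If $k^2<1/2$, then $\lambda_*<-1/2$, and in $\Ou$
$$-\Delta w=(-\Delta w)(r^*)+|\lambda_*|(w_*-w)\geq\tfrac12(w_*-w).$$
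Thus $X\leq2\mu\int_\B(-\Delta w)=2\mu F(R)\leq2\mu F(r^*)=2\mu P\sigma$, and \eqref{X1} follows.

Next, consider
$$H(r)=|\partial\B_r|\Big(r(u_*')^2+r(\lambda_*+V^*)u_*^2+(n-2)u_*u_*'\Big).$$
Away from $r^*$ we have $H'=2|\partial\B_r|(\lambda_*+V^*)u_*^2$, and $H$ jumps by $-nm\mu^2$ at $r^*$. From $H(R)\geq0$ we get $nm\mu^2\leq2k^2$. From $H(r^*-0)\leq2k^2$ we get $\sigma^2\leq\frac{2k^2}{nm}+\frac n{r^*}\mu\sigma$. Consequently
\begin{equation}\label{X2}
\sigma\leq\Big(1+\frac n{r^*}\Big)k\sqrt{\frac2{nm}} .
\end{equation}
Let $\varphi>0$ be the normalized Dirichlet eigenfunction of $\B^*$. The same computation gives $nm\varphi'(r^*)^2=2\ell$, and Green's formula yields
\begin{equation}\label{X3}
\ell-k^2\geq(\ell-k^2)\int_{\B^*}u_*\varphi=\mu P\sqrt{\frac{2\ell}{nm}} .
\end{equation}
Finally $k\leq\sqrt\ell$, and $n=-2\int\varphi\,x\cdot\nabla\varphi\leq2r^*\sqrt\ell$. By \eqref{X1}--\eqref{X3},
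$$\frac X{\ell-k^2}\leq\frac{k\,(1+n/r^*)}{\max(k^2,1/2)\sqrt\ell}\leq2+2\sqrt2<5.\qedhere$$
\end{proof}

\subsection{Step 4: the lower bound}
Let $\delta=\|V-V^*\|_{L^1}>0$. Proposition \ref{P1} and Lemma \ref{LX} give $D/X\geq1-\sqrt{5D/X}$, that is,
$$D\geq\frac{7-3\sqrt5}2X\geq\frac X7 .$$
Since $-\Delta w>0$, the flux $|\partial\B_r||w'|$ increases. For $s\geq m$ we deduce
$$-\frac{dw}{ds}\geq\frac{(1-\theta)\sigma P}{|\partial\B_r|^2}\geq\frac{(1-\theta)\sigma}P\frac{m^2}{s^2},\qquad\text{hence}\qquad\mu(w_*-w)\geq K\,\frac{m(s-m)}s .$$
As $\int_\Ou V=\delta/2\leq m$, the bathtub principle gives
$$X\geq K\int_0^{\delta/2}\frac{m\tau}{m+\tau}\,d\tau\geq\frac{K\delta^2}4\int_0^1\frac{y\,dy}{1+y}=\frac{1-\log2}4K\delta^2 .$$
Since $(1-\log2)/28>1/100$, we have proved that $\Co\geq K/100$.

\subsection{Step 5: the upper bound}
Let $g_\pm\geq0$ be continuous functions on the unit sphere such that $g=g_+-g_-$ is a multiple of $\omega_1$. For small $\tau>0$, let $V_\tau\in\M$ be the characteristic function of
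$$\{s<m-\tau g_-(\omega)\}\cup\{m<s<m+\tau g_+(\omega)\}.$$
Then $\|V_\tau-V^*\|_{L^1}=\tau\langle g_++g_-\rangle$. We use the trial function $u_*+\tau f$, with $f=\psi(r)g(\omega)/P$. By \eqref{psi}, and because $du_*^2/ds=-2\mu\sigma/P$ at $s=m$,
$$Q(f)=\frac{\mu\sigma\theta}P\langle g^2\rangle,\qquad\int(V_\tau-V^*)u_*f=\tau\frac{\mu\sigma\theta}P\langle g^2\rangle+o(\tau),$$
$$\int(V^*-V_\tau)u_*^2=\tau^2\frac{\mu\sigma}P\langle g_+^2+g_-^2\rangle+o(\tau^2).$$
It follows that
\begin{equation}\label{up}
\lambda(V_\tau)-\lambda_*\leq\tau^2\frac{\mu\sigma}P\big\langle g_+^2+g_-^2-\theta g^2\big\rangle+o(\tau^2).
\end{equation}
The choice $g_\pm=(\pm\omega_1)_+$ gives $\Co\leq K/(n\langle|\omega_1|\rangle^2)$. For a standard Gaussian vector $Y$ in $\R^n$, $\sqrt{2/\pi}=\mathbb E|Y|\,\langle|\omega_1|\rangle\leq\sqrt n\,\langle|\omega_1|\rangle$. Hence $\Co\leq\pi K/2$, and Theorem \ref{T1} is proved.

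\section{Proof of Theorem \ref{T2}}\label{S2}
\subsection{Background on \eqref{Pd}}
The set $\M_\delta$ is defined by $0\leq V\leq1$, $\int_{\B^*}V=m-\delta/2$ and $\int_\Ou V=\delta/2$. It is weak-$*$ compact, so \eqref{Pd} has solutions. Let $V$ be one of them, and let $u=u_V$, $\lambda=\lambda(V)$. By Theorem \ref{T1}, $D=\lambda-\lambda_*>0$.

Since $V$ maximizes $W\mapsto\int Wu^2$ in $\M_\delta$, there are levels $a,b>0$ such that
\begin{equation}\label{ab}
\chi_{\{u>a\}}\leq V\leq\chi_{\{u\geq a\}}\ \text{ in }\B^*,\qquad\chi_{\{u>b\}}\leq V\leq\chi_{\{u\geq b\}}\ \text{ in }\Ou .
\end{equation}
If $u$ is radial and strictly decreasing, then $V=\chi_{\mathbb A_\delta}$. As $\delta\to0$ we have $u\to u_*$ in $C^1(\overline\B)$ and $a,b\to\mu$. So, for small $\delta$, $V=\chi_{\mathbb A_\delta}$ as soon as $u$ is radial.

We write $q=|\nabla u|$ on $\partial\B$, and we denote spherical means by $\bar u(r)$ and $\bar q$.

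\subsection{Step 1: symmetry breaking when $\beta>1$}
Using the radial eigenfunction of $\chi_{\mathbb A_\delta}$ as a trial function for $\lambda_*$, and its $C^1$ convergence to $u_*$, we find
$$\lambda(\chi_{\mathbb A_\delta})-\lambda_*\geq\int(V^*-\chi_{\mathbb A_\delta})\,u_{\chi_{\mathbb A_\delta}}^2=\frac{\mu\sigma}{2P}\delta^2+o(\delta^2).$$
The converse inequality is \eqref{up} with $g_\pm=1/2$. This proves the expansion in (i), for any $\beta$. On the other hand, \eqref{up} with $g_\pm=(1\pm\omega_1)/2$ and $\tau=\delta$ gives
$$\min_{\M_\delta}\lambda-\lambda_*\leq\frac{\mu\sigma}{2P}\Big(1+\frac{1-2\theta}n\Big)\delta^2+o(\delta^2).$$
If $\beta>1$, then $\theta>1/2$, so $\chi_{\mathbb A_\delta}$ is not a solution for small $\delta$. As it is the only possible radial solution, (ii) follows.

\subsection{Step 2: a balance of forces}
We start with a standard polarization argument (see \cite{BWW}). For a unit vector $e$, a hat denotes the reflection across $e^\perp$, and $\B_e=\B\cap\{x\cdot e>0\}$.
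\begin{lemma}\label{Lpol}
In $\B_e$, the function $u-\hat u$ is positive, negative or identically zero. If it is positive, then $V\geq\hat V$ in $\B_e$.
\end{lemma}
\begin{proof}
Let $u^e$ equal $\max(u,\hat u)$ in $\B_e$ and $\min(u,\hat u)$ in $\B_{-e}$, and define $V^e$ likewise. Then $V^e\in\M_\delta$, the norms of $u$ and $\nabla u$ are unchanged, and $\int V^e(u^e)^2\geq\int Vu^2$. By minimality, $\lambda(V^e)=\lambda$ and $u^e=u_{V^e}$. Hence $|u-\hat u|=u^e-\widehat{u^e}$ is a non-negative supersolution of $-\Delta-\lambda$ in $\B_e$, and the strong maximum principle applies. If $u=u^e$, the equation gives $V=V^e$.
\end{proof}

Let $\xi=(1-d)\Phi/\Phi(R)$. On $[r^*,R]$ this function is non-negative and solves $L\xi=0$, with $\xi(r^*)=0$, $\xi(R)=1$ and $\xi'(r^*)=\mu/(\beta\Phi(R))$.

\begin{lemma}\label{Lforce}
We always have
\begin{equation}\label{F0}
q\geq\frac{\Phi(R)}\mu\min_{\Sp^*}u,\qquad\bar q\geq\frac{\Phi(R)}\mu\,\bar u(r^*).
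\end{equation}
If $u>\hat u$ in $\B_{e_1}$, then
\begin{gather}
\int_{\partial\B}q^2\omega_1\leq\int_{\Sp^*}u^2\omega_1,\label{F1}\\
\int_{\partial\B}q\,\omega_1>\frac\mu{\beta\Phi(R)}\int_{\Sp^*}u\,\omega_1+\int_\Ou Vu\,\xi\,\omega_1,\label{F2}
\end{gather}
and the last integral is non-negative.
\end{lemma}
\begin{proof}
In $\Ou$, both $u$ and $\bar u$ are supersolutions of $-\Delta-\lambda_*$. This operator satisfies the maximum principle, since $\lambda_*<\lambda_1$. Comparing with multiples of $u_*$ gives \eqref{F0}.

By \eqref{ab}, $2Vu\,\partial_1u$ equals $\partial_1(u^2-a^2)_+$ a.e.\ in $\B^*$, and $\partial_1(u^2-b^2)_+$ a.e.\ in $\Ou$. We multiply the equation on $u$ by $2\partial_1u$ and integrate:
$$\int_{\partial\B}q^2\omega_1=\int_{\Sp^*}\big((u^2-b^2)_+-(u^2-a^2)_+\big)\omega_1 .$$
The map $y\mapsto(y-b^2)_+-(y-a^2)_+$ is $1$-Lipschitz. Pairing each point with its reflection, we obtain \eqref{F1}. Finally, Green's formula in $\Ou$ with the function $\xi\omega_1$ gives
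$$\int_{\partial\B}q\,\omega_1=\xi'(r^*)\int_{\Sp^*}u\,\omega_1+\int_\Ou(V+D)u\,\xi\,\omega_1 .$$
By reflection, $\int_\Ou u\xi\omega_1>0$ and $\int_\Ou Vu\xi\omega_1\geq0$.
\end{proof}

\begin{proposition}\label{P2}
If $u$ is not radial, then $\min_{\Sp^*}u<\beta\max_{\Sp^*}u$. If moreover $n=1$, then $\beta>1$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lpol} we may assume that $u>\hat u$ in $\B_{e_1}$; then $q\geq\hat q$ on the corresponding half sphere. Pairing reflected points and using Lemma \ref{Lforce},
$$\frac2\beta\min_{\Sp^*}u\int_{\Sp^*}u\,\omega_1<2\min q\int_{\partial\B}q\,\omega_1\leq\int_{\partial\B}q^2\omega_1\leq\int_{\Sp^*}u^2\omega_1\leq2\max_{\Sp^*}u\int_{\Sp^*}u\,\omega_1 .$$
When $n=1$, $\int q^2\omega_1=2\bar q\int q\omega_1$ and $\int_{\Sp^*}u^2\omega_1=2\bar u(r^*)\int_{\Sp^*}u\omega_1$. The same chain then holds with means in place of extrema.
\end{proof}

Since $u\to u_*$ uniformly as $\delta\to0$, Proposition \ref{P2} proves (i) when $\beta<1$.

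\subsection{Step 3: proof of (iii)}
\paragraph{The case $R^2\leq2/3$.}
We first bound $\beta$. The function $S=\min(r,r^*)u_*$ satisfies
$$LS=2\Phi\chi_{\{r<r^*\}}+\mu\boldsymbol\delta_{r^*}+(n-1)r^*r^{-2}u_*\chi_{\{r>r^*\}}\geq L\psi .$$
As $Q$ is coercive on $H^1_0(\B_{e_1})$, the maximum principle gives $\psi\leq S$, so that $\theta\sigma\leq r^*\mu$. Moreover $P\sigma=k^2\int_{\B^*}u_*\geq k^2m\mu$. Testing the equation on $\phi$ against $R^2-|x|^2$ shows that $\lambda_1\geq2n/R^2$. Therefore
$$\theta\leq\frac n{k^2}\leq\frac n{\lambda_1}\leq\frac13,\qquad\text{that is,}\qquad\beta\leq\frac12 .$$

Next we bound the oscillation of $u$. Since $\lambda\geq\lambda_1-1>0$, the function $\bar u$ is strictly decreasing, and $(-\Delta-\lambda)\bar u\geq0$. Let $M=\sup u/\bar u$, which is finite by Hopf's lemma. For a unit vector $e$, let $h=R\,x\cdot e-(x\cdot e)^2/2$. In $\B_e$,
$$(-\Delta-\lambda)(\bar uh)\geq\bar u-2\nabla\bar u\cdot\nabla h\geq\bar u,\qquad(-\Delta-\lambda)(u-\hat u)\leq u\leq M\bar u .$$
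The maximum principle applies in $\B_e$, because $\lambda\leq\lambda_1$. Thus $u-\hat u\leq M\bar uh\leq M\bar u/3$. Any two points of a centered sphere are exchanged by such a reflection, so the oscillation of $u$ on $\partial\B_r$ is at most $M\bar u(r)/3$. Hence $M\leq1+M/3$, that is, $M\leq3/2$, and $\min_{\Sp^*}u\geq\frac12\max_{\Sp^*}u$. By Proposition \ref{P2}, $u=\bar u$, and so $V=\chi_{\mathbb A_\delta}$.

\paragraph{The case $n=1$, $\beta\leq1$.}
By Proposition \ref{P2}, $u$ is even. We must show that it decreases on $[0,R]$, which is clear if $\lambda>0$. Let $\lambda\leq0$. We have
$$(u')^2+\lambda u^2+(u^2-b^2)_+=q^2\ \text{ on }[r^*,R],\qquad(u')^2+\lambda u^2+(u^2-a^2)_+=A\ \text{ on }[0,r^*],$$
for a constant $A$. By \eqref{F0} and Remark \ref{R1}, $q\geq u(r^*)/\sqrt\beta\geq u(r^*)$. Hence $A\geq q^2-(u(r^*)^2-b^2)_+>0$. It follows that $u>a$ at any critical point in $[0,r^*]$, and $u>b$ at any critical point in $[r^*,R]$. Near such a point, $V=1$ and $u''=-(\lambda+1)u<0$. All critical points are therefore strict local maxima, and $0$ is the only one.

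In both cases the formula for $\Co$ follows, since potentials at distance $\overline\delta$ from $V^*$ are limits of potentials at a smaller distance.

\subsection{Step 4: the critical case $\beta=1$}
Let $n\geq2$ and $\theta=1/2$. Suppose that there are non-radial solutions along a sequence $\delta\to0$. In this step, $\|\cdot\|$ is the $L^2$ norm for the uniform probability measure on the unit sphere.

The sets $\{u=a\}$ and $\{u=b\}$ are graphs $r=\tilde\rho_1(\omega)$ and $r=\tilde\rho_2(\omega)$, where $\tilde\rho_i\to r^*$ uniformly. With $\rho_1=\min(\tilde\rho_1,r^*)$ and $\rho_2=\max(\tilde\rho_2,r^*)$, $V$ is the characteristic function of $\{r<\rho_1\}\cup\{r^*<r<\rho_2\}$. We set
$$\gamma_i=\rho_i-\langle\rho_i\rangle,\qquad\gamma=\gamma_1+\gamma_2,\qquad\e=\|\gamma_1\|+\|\gamma_2\|>0,\qquad f=u-\bar u .$$
Integration along rays gives, for small $\tau$,
\begin{equation}\label{tr}
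\Big\|\sup_{|r-r^*|\leq\tau}|\varphi(r\,\cdot)-\varphi(r^*\cdot)|\Big\|\leq C\sqrt\tau\,\|\varphi\|_{H^1}.
\end{equation}

\paragraph{Linearization.}
Let $Z\subset H^1_0(\B)$ be the space of functions whose spherical means all vanish; $Q$ is coercive on $Z$. Define $\mathcal G\gamma\in Z$ by $Q(\mathcal G\gamma,\varphi)=\mu\int_{\Sp^*}\gamma\varphi$ for all $\varphi\in Z$, and let $T\gamma=\sigma^{-1}(\mathcal G\gamma)(r^*\cdot)$. The operator $T$ multiplies spherical harmonics of degree $j\geq1$ by a number $\theta_j>0$. By \eqref{psi}, $\mathcal G\omega_1=\psi\omega_1$ and $\theta_1=1/2$. The $\theta_j$ strictly decrease, because the angular term $j(j+n-2)/r^2$ of $Q$ strictly increases.

Let $V_0$ be the radial potential obtained by replacing each $\rho_i$ with $\langle\rho_i\rangle$. For $\varphi\in Z$,
$$Q(f,\varphi)=\int(V-V_0)u\varphi+\int(V_0-V^*+D)f\varphi .$$
By \eqref{tr}, the first integral is $\mu\int_{\Sp^*}\gamma\varphi+o(\e)\|\varphi\|_{H^1}$. By the Sobolev inequality, the second is $o(1)\|f\|_{H^1}\|\varphi\|_{H^1}$. Hence
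\begin{equation}\label{lin}
f=\mathcal G\gamma+o(\e)\quad\text{in }H^1(\B).
\end{equation}

\paragraph{Only the first harmonic survives.}
The function $u$ is constant on $\{r=\tilde\rho_i\}$, and $\partial_ru=-\sigma+o(1)$ near $\Sp^*$. Therefore
$$|\rho_i(\omega)-\rho_i(\omega')|\leq|\tilde\rho_i(\omega)-\tilde\rho_i(\omega')|\leq\frac{1+o(1)}\sigma\big|f(\tilde\rho_i(\omega)\omega)-f(\tilde\rho_i(\omega)\omega')\big| .$$
We take the $L^2$ norm in $(\omega,\omega')$ and use \eqref{tr} and \eqref{lin}. This gives $\|\gamma_i\|\leq\|T\gamma\|+o(\e)$, so that
$$\e\leq2\|T\gamma\|+o(\e)\leq\|\gamma\|+o(\e)\leq\e+o(\e).$$
All these inequalities are thus equalities up to $o(\e)$. By the parallelogram law, $\|\gamma_1-\gamma_2\|=o(\e)$. Since $\theta_2<1/2$, the harmonics of $\gamma$ of degree at least $2$ have total norm $o(\e)$. After a rotation,
\begin{equation}\label{first}
\gamma_2=\tfrac12\sqrt n\,\e\,\omega_1+o(\e)\ \text{ in }L^2,\qquad f=\sqrt n\,\e\,\psi\,\omega_1+o(\e)\ \text{ in }H^1 .
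\end{equation}
Near $\partial\B$, the remainder $f-\sqrt n\,\e\psi\omega_1$ solves $(-\Delta-\lambda_*)v=Df$, and $Df=o(\e)$ in $L^2$. Boundary $H^2$ estimates give $q-\bar q=\sqrt n\,\e|\psi'(R)|\omega_1+o(\e)$ in $L^2(\partial\B)$.

\paragraph{Conclusion.}
By \eqref{first}, $\int_{\Sp^*}u\omega_1>0$, so $u>\hat u$ in $\B_{e_1}$ by Lemma \ref{Lpol}. Since $\langle\omega_1^3\rangle=0$, Lemma \ref{Lforce} yields
\begin{align*}
0\geq\int_{\partial\B}q^2\omega_1-\int_{\Sp^*}u^2\omega_1&=2\bar q\int_{\partial\B}q\,\omega_1-2\bar u(r^*)\int_{\Sp^*}u\,\omega_1+o(\e^2)\\
&\geq2\bar q\int_\Ou Vu\,\xi\,\omega_1+o(\e^2).
\end{align*}
However, $u\xi\geq c(r-r^*)$ near $\Sp^*$ in $\Ou$, and $\rho_2(\omega)\geq\rho_2(\hat\omega)\geq r^*$ when $\omega_1>0$. Pairing reflected points and using \eqref{first},
$$\int_\Ou Vu\,\xi\,\omega_1\geq c\int_{\{\omega_1>0\}}\big(\rho_2(\omega)-\rho_2(\hat\omega)\big)^2\omega_1\,d\omega\geq c'\e^2 .$$
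As $\bar q\to\Phi(R)>0$, this is a contradiction. Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}\label{S3}
We use the notations $u,D,t,G,E,I$ of Step 2 of Section \ref{S1}. Constants now depend on $n,R,r^*$. The infimum in Theorem \ref{T3} is bounded, so we may assume that $D$ is small. By \eqref{PS}, $u^\sharp$ is then close to $u_*$ in $H^1$. In particular $t\geq\mu/2$ and $G(R)\geq F(R)/2$. Since $G\geq k^2t|\B_r|$ on $[0,r^*]$ and $G$ is monotone on $[r^*,R]$, we get $G(r)\geq c|\B_r|$ on $[0,R]$.

\subsection{Step 1: the domain}
Let $\mathcal T(\Omega)=\max_{v\in H^1_0(\Omega)}\int(2v-|\nabla v|^2)$ be the torsional rigidity. The main theorem of \cite{BDPV}, with exponent $q=1$, states that, for $n\geq2$ and $|\Omega|=|\B|$,
\begin{equation}\label{SV}
\mathcal T(\B)-\mathcal T(\Omega)\geq c\inf_{x_0}|\Omega\triangle(x_0+\B)|^2 .
\end{equation}
Following Kohler-Jobin \cite{KJ}, we choose a trial function $v=\Theta(u)$. Let $r_\tau$ be the radius of $\{u^\sharp>\tau\}$. We take $\Theta(0)=0$ and $\Theta'(\tau)=|\B_{r_\tau}|/G(r_\tau)$ for $\tau<\sup u$; this derivative is bounded. Testing the equation on $u$ against $\int_0^u(\Theta')^2$ gives
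$$\int|\nabla v|^2=\int_0^{\sup u}\Theta'(\tau)^2\Big(\int_{\{u>\tau\}}(\lambda+V)u\Big)d\tau\leq\int_0^{\sup u}\Theta'(\tau)^2G(r_\tau)\,d\tau=\int v .$$
Therefore
$$\mathcal T(\Omega)\geq\int v=\int_0^R\frac{|\B_r|^2}{G}|(u^\sharp)'|\,dr=\int_0^R\frac rn|\B_r|\Big(1-\frac EG\Big)dr\geq\mathcal T(\B)-C\int_0^RrE\,dr .$$
By \eqref{I} with $\varphi=R^2-r^2$, the last integral is at most $CD$. By \eqref{SV}, after a translation,
$$\alpha:=|\Omega\triangle\B|\leq C\sqrt D .$$

\subsection{Step 2: a weighted estimate on the potential}
Let $z_\Omega\in H^1_0(\Omega)$ solve $-\Delta z_\Omega-\lambda_*z_\Omega=1$. By the Faber--Krahn inequality, it is well defined, non-negative, and uniformly bounded in $L^2$. The function $z_\B$ is smooth and radial, with $z_\B'<0$ on $(0,R]$; we set $z_*=z_\B(r^*)$. By Lemma \ref{LC} in the Appendix,
\begin{equation}\label{conc}
\int_Uz_\Omega\leq\int_{\B_r}z_\B\qquad\text{whenever }U\subset\Omega,\ |U|=|\B_r| .
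\end{equation}
We have $I(z_\B)=\int(V^*+D)u^\sharp z_\B-\int u$ and $\int u=\int(V+D)uz_\Omega$. So \eqref{I} gives
$$CD\geq\int V^*u^\sharp z_\B-\int Vuz_\Omega=\int_0^\infty\Big(\int_{\{u^\sharp>\tau\}}V^*z_\B-\int_{\{u>\tau\}}Vz_\Omega\Big)d\tau .$$
For $\tau>t$, the integrand is non-negative by \eqref{conc}. For $\tau<t$, it is at least
$$\int V^*z_\B-\int Vz_\Omega=\int(z_\B-z_*)_+-\int V(z_\Omega-z_*)\geq\int V(z_*-z_\Omega)_+ ,$$
where we used \eqref{conc} with $U=\{z_\Omega>z_*\}$. Hence
\begin{equation}\label{Vz}
\int V(z_*-z_\Omega)_+\leq CD .
\end{equation}

\subsection{Step 3: conclusion}
As $\alpha$ is small, $\lambda_*$ is less than the first Dirichlet eigenvalue of the ball $\B'$ of volume $|\Omega\cup\B|$. So $\zeta=z_{\Omega\cup\B}-z_\B$ is well defined, and the maximum principle gives $\zeta\geq0$ and $z_\Omega\leq z_\B+\zeta$. Lemma \ref{LC}, applied with $\B'$, yields
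$$\int\zeta\leq\int z_{\B'}-\int z_\B\leq C\alpha .$$
Let $R'=(r^*+R)/2$. Outside $\B_{R'}$ we have $z_*-z_\B\geq2c$, while $|\{\zeta>c\}|\leq C\alpha$. By \eqref{Vz}, the mass of $V$ outside $\B_{R'}$ is at most $C(\alpha+D)$.

In $\B$ we have $-\Delta\zeta=\lambda_*\zeta$, so $\zeta\leq C\alpha$ in $\B_{R'}$ by interior estimates. Thus $z_*-z_\Omega\geq c(|x|-r^*)-C\alpha$ in $\B_{R'}\setminus\B^*$. For every small $\rho>C_1\alpha$, with $C_1$ a large constant, \eqref{Vz} gives
$$\|V-V^*\|_{L^1}=2\int_{\{|x|>r^*\}}V\leq C\Big(\rho+\frac D\rho+\alpha+D\Big).$$
We take $\rho$ of order $\sqrt D$, or let $\rho\to0$ if $D=0$. This yields $\|V-V^*\|_{L^1}\leq C\sqrt D$ and proves Theorem \ref{T3}.

\section{Concluding remarks and conjecture}\label{S4}
Theorem \ref{T2} decides the conjecture of \cite{M} for small $\delta$ in all cases. For $n=1$, it also shows that $\mathbb A_\delta$ is optimal for all $\delta$ if and only if $\beta\leq1$. We expect the same in every dimension, but we have not proved it.
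\begin{conjecture}
If $n\geq2$ and $\beta\leq1$, then $\chi_{\mathbb A_\delta}$ solves \eqref{Pd} for every $\delta\in(0,\overline\delta)$.
\end{conjecture}
This would give the exact value of $\Co$ whenever $\beta\leq1$. When $\beta>1$, we know $\Co$ only up to the absolute factor of Theorem \ref{T1}, and we do not describe the non-radial solutions.

\appendix
\section{Two classical comparison results}
The following lemmas go back to \cite{Ta} and \cite{ALT}. We recall the proofs in the form used above.

\begin{lemma}\label{LT}
Let $\Omega$ be open with $|\Omega|=|\B|$, and let $0\leq v\in H^1_0(\Omega)$ solve $-\Delta v=f\in L^2(\Omega)$. Let $g\in L^2(\B)$ be radial, with $\int_{\B_r}g\geq0$ for all $r$ and $\int_{\{v>\tau\}}f\leq\int_{\{v^\sharp>\tau\}}g$ for all $\tau>0$. Then $-|\partial\B_r|(v^\sharp)'(r)\leq\int_{\B_r}g$ for a.e.\ $r$. This applies to $v=u$ and $g=(\lambda+V^*)u^\sharp$.
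\end{lemma}
\begin{proof}
For a.e.\ $\tau$, $\int_{\{v>\tau\}}f=-\frac d{d\tau}\int_{\{v>\tau\}}|\nabla v|^2\geq0$. The coarea formula and the Cauchy--Schwarz inequality give
$$\operatorname{Per}(\{v>\tau\})^2\leq\Big(-\frac d{d\tau}|\{v>\tau\}|\Big)\int_{\{v>\tau\}}f .$$
The function $v^\sharp$ is locally absolutely continuous on $(0,R]$. At a.e.\ $r$ where $(v^\sharp)'(r)\neq0$, we take $\tau=v^\sharp(r)$ and apply the isoperimetric inequality. Where $(v^\sharp)'(r)=0$ there is nothing to prove.

For $v=u$, the second hypothesis is the Hardy--Littlewood inequality. As for the first, $G$ is non-decreasing on $[0,r^*]$ and monotone on $[r^*,R]$, and $G(R)\geq\int(\lambda+V)u\geq0$.
\end{proof}

\begin{lemma}\label{LC}
Let $\B'$ be a centered ball whose first Dirichlet eigenvalue exceeds $\lambda_*$, and let $\Omega$ be open with $|\Omega|=|\B'|$. Then $\int_{\B_r}z_\Omega^\sharp\leq\int_{\B_r}z_{\B'}$ for every $\B_r\subset\B'$.
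\end{lemma}
\begin{proof}
Lemma \ref{LT} applies in $\B'$ with $g=\lambda_*z_\Omega^\sharp+1$. Indeed $g\geq0$, by the maximum principle if $\lambda_*<0$. Let $\varphi\in H^1_0(\B')$ solve $-\Delta\varphi-\lambda_*\varphi=\chi_{\B_r}$. Then $-\Delta\varphi$ is non-negative in $\B_r$ and has a constant sign outside, and the flux of $-\nabla\varphi$ through $\partial\B'$ is positive. So $\varphi$ is radially non-increasing. We multiply the inequality of Lemma \ref{LT} by $-\varphi'$ and integrate, to get $\int_{\B_r}z_\Omega^\sharp\leq\int\varphi=\int_{\B_r}z_{\B'}$.
\end{proof}

\end{document}
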